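\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\Ifr}{\mathfrak I}
\newcommand{\Pfr}{\mathfrak P}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
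\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The deformation theorem and the highest root]
{On the Narasimhan--Ramanan deformation theorem and the highest root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple, simply connected group over an algebraically closed
field of very good characteristic, and let $X$ be a smooth projective curve of
genus at least $4$ (at least $5$ for $\SL_2$). Balaji and Pandey expressed in
terms of $X$ the cohomology, in degrees $0,1,2$, of the tangent and cotangent
bundles of the stack of stable $G$-torsors. We give a short proof, the same for
every root system, by pushing one line bundle along a flag fibration and along a
$\PP^1$-fibration. It applies equally to tame forms of $G$ over $X$. An example
shows that the formulas do not extend to group schemes with non-reductive fibres.
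\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically
closed field $k$, and let $G$ be an \emph{almost simple, simply connected} group
over $k$ with Lie algebra $\gfr$. We assume throughout that the characteristic is
\emph{very good}: it divides neither the order of the centre of $G$ nor any
coefficient of the highest root. Write $\cM$ for the smooth algebraic stack of
$G$-torsors on $X$, and $\cM^s$ for its stable locus.

Let $E(\gfr)$ be the adjoint bundle of the universal torsor $E$, and let $p$ and
$q$ be the projections of $X\times\cM$ to $X$ and $\cM$. On $\cM^s$ we put
\[
\cT_\cM:=R^1q_*E(\gfr),\qquad \Omega_\cM:=\cT_\cM^* .
\]

Our purpose is to give a short proof of the isomorphisms
\begin{equation}\label{goal}
\HH^i(\cM^s,\cT_\cM)\simeq\HH^i(X,\cT_X),\qquad
\HH^i(\cM^s,\Omega_\cM)\simeq\HH^{i-1}(X,\cO_X)\qquad(i=0,1,2)
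\end{equation}
of Balaji and Pandey \cite[Theorems 6.9 and 7.1]{BP}, with their bounds on the
genus and with the identification of the Kodaira--Spencer map (see Theorems
\ref{main1} and \ref{main2}). The subject begins with Narasimhan and Ramanan
\cite{NR}, who treated vector bundles of coprime rank and degree by means of
Hecke correspondences. Hitchin \cite{Hi} found another approach in rank two. In
characteristic zero the results follow from Teleman's Borel--Weil--Bott theory
\cite{Te}. The proof in \cite{BP} replaces Hecke correspondences by
correspondences between \emph{maximal} parahoric groups \cite{BS}. It realises
$\gfr$ as the vector fields on a suitable $G/P$, by a theorem of Tits and
Demazure, and studies the tangent bundle of $G/P$ along the other side of the
correspondence. A second hyperspecial vertex is used when there is one. The types
$G_2,F_4,E_8$ are handled by root computations on a $\PP^1$-fibration attached to
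the highest root \cite[Theorem 6.4]{BP}; this case is the closest precedent for
our argument.

We use a \emph{minimal} parahoric group, and we realise $\gfr^*$ as the sections
of a \emph{line bundle} on $G/B$. In every type, the flag bundle $E/B$ over
$X\times\cM$ is fibred in projective lines, and our line bundle, twisted by the
canonical bundle $\omega_X$, is the relative canonical bundle of this fibration.
Pushing it forward in the two directions gives at once
\[
Rp_*\big(E(\gfr)\otimes\omega_X\big)\simeq Rp_*\cO\,[-1]
\]
(Theorem \ref{key}). No root computations remain, and nothing is needed about
vector fields or differential forms on $G/P$. Since the point of modification
moves on $X$, the twist by $\omega_X$ comes out of the construction, and the
injectivity theorem of \cite[\S5]{BP} is replaced by the computation of one
residue. Of the higher groups $\HH^i(\cM,\cO)$, only the first has to be shown to
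vanish.

The shift in degree is the mechanism of Demazure's proof of Bott's theorem
\cite{De}, applied to the affine simple reflection; in characteristic zero the
same reflection accounts for it in \cite{Te}. Parahoric structures at a moving
point occur in the work of Yun \cite{Yu}. Our projective lines are the
highest-root Hecke curves, which Wang and Wen \cite{WW} have recently used to
prove the stability of the tangent sheaf over $\mathbb C$.

The proof is written for tame forms of $G$ over $X$, which include the
hyperspecial parahoric group schemes. The last section concerns the extension of
\eqref{goal} to all tamely ramified group schemes indicated in \cite[\S8.3]{BP}.
We show there by an example that it is false if non-reductive fibres are allowed.

\section{Group-theoretic preliminaries}

\subsection{The split group}\label{split}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\theta$ be
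the highest root, $u_\theta:\gfr_\theta\to B$ its root homomorphism, and
$H_\theta=d\theta^\vee(1)\in\Lie T$. As $G$ is simply connected, $H_\theta\ne0$.
In very good characteristic the isogeny $G\to G_{\rm ad}$ is \'etale, the
$G$-module $\gfr$ is simple, and $G$ has a representation $\rho$ whose trace form
$(\ ,\ )$ on $\gfr$ is nondegenerate \cite[I.5.3]{SS}. (One takes the natural
representation in the classical types and the adjoint one in the others.)
Diagram automorphisms preserve this form, because an invariant form is unique up
to a scalar and they act trivially on $\gfr_\theta\otimes\gfr_{-\theta}$.

\subsection{Tame forms}\label{forms}
Let $\Delta$ be a group of diagram automorphisms whose order is invertible in
$k$, and put $G^+=G_{\rm ad}\rtimes\Delta$. A \emph{tame form} of $G$ is a group
scheme $\cG=E_0\times^{G^+}G$, where $E_0$ is a $G^+$-torsor on $X$. \emph{From
now on $\cM$ is the stack of torsors under a tame form $\cG$.} The main case is
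$\cG=G\times X$, and a reader who wants only this case may take $E^+=E$,
$\cB=B$ and $\ell=\gfr_\theta$ below.

A $\cG$-torsor $E$ gives a $G^+$-torsor $E^+=E\times^{\cG}E_0$. Since $G\to G^+$
is \'etale, the two have the same infinitesimal deformations and the same adjoint
bundle $E(\gfr)$. This bundle is self-dual by \S\ref{split}.

The generic fibre of $\cG$ is quasi-split, by the theorems of Tsen and Steinberg
\cite[III.2.2--2.3]{Se}. As the scheme of Borel subgroups is proper, $\cG$ has a
Borel subgroup $\cB$ over $X$. We fix one, and write $\ell\subset\Lie\cB$ for its
highest root line and $u_\theta:\ell\to\cB$ for the root homomorphism.

Vector bundles on $X$ and their pull-backs will be denoted by the same letter.

\section{A minimal parahoric and its correspondence}

\subsection{The groups}
For a point $x:\Spec R\to X$, let $A_x$ be the ring of functions on the
completion of $X_R$ along the graph of $x$. Let $\mfr$ be the ideal of the graph,
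and let $K_x$ be obtained from $A_x$ by inverting $\mfr$. Locally these are
$R[[t]]$, $(t)$ and $R((t))$. Define subgroups of $\cG(K_x)$ by
\[
\Ifr=\{\gamma\in\cG(A_x)\mid \gamma\bmod\mfr\in\cB\},\qquad
\Pfr=\big\langle\,\Ifr,\ u_\theta(\mfr^{-1}\ell)\,\big\rangle .
\]
Letting $x$ vary and sheafifying, we regard them as fppf sheaves of groups over
$X$.

\'Etale locally on $X$ we may split $(\cG,\cB)$ and choose $t$. Then $\Ifr$ is
the standard Iwahori group, and $\Pfr$ is the parahoric group of the wall
$\theta=1$ of the fundamental alcove. The reductive quotient of $\Pfr$ has roots
$\pm\theta$, and $\Ifr$ is the inverse image of a Borel subgroup of it
(\cite[4.6.12, 4.6.33]{BT}, \cite[\S8]{PR}). Thus
\[
\Pfr/\Ifr\simeq\PP^1,\quad\text{with the affine chart }\
v\mapsto u_\theta(t^{-1}v)\,\Ifr\quad(v\in\gfr_\theta).
\]
In intrinsic terms, the tangent line to $\Pfr/\Ifr$ at its base point is
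\begin{equation}\label{tangentline}
\mfr^{-1}\ell/\ell=\ell\otimes\cT_X .
\end{equation}
The group $\Ifr$ acts on this line through the adjoint action of $\cB$ on
$\ell$. Indeed, the chart shows that $T$ acts by $\theta$, and the pro-unipotent
radical of $\Ifr$ acts trivially on any line.

\subsection{The correspondence}
Let $\widehat\cM$ classify triples $(x,E,e)$, where $x$ is a point of $X$, $E$ is
a $\cG$-torsor, and $e$ is a section of $E$ over $A_x$. By Beauville--Laszlo
gluing \cite{BL}, the loop group $\cG(K_x)$ acts on $\widehat\cM$ over $X$: an
element $\gamma$ leaves $E$ unchanged away from $x$ and declares $e\gamma$ to be
the new section over $A_x$. The quotient stack by $\cG(A_x)$ is $X\times\cM$.
Putting $\cM_\Ifr=[\widehat\cM/\Ifr]$ and $\cM_\Pfr=[\widehat\cM/\Pfr]$, we get a
diagram of stacks \emph{over $X$}:
\begin{equation}\label{corr}
\begin{tikzcd}
& \cM_\Ifr \arrow[dl,"\pi"'] \arrow[dr,"h"] & \\
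\cM_\Pfr && X\times\cM .
\end{tikzcd}
\end{equation}
Here $h$ is the flag bundle $E/\cB$, with fibre $G/B$, and $\pi$ is a fibration
with fibre $\Pfr/\Ifr\simeq\PP^1$. In particular $\pi$ is representable, smooth
and surjective, so $\cM_\Pfr$ is algebraic because $\cM_\Ifr$ is.

Let $\cL=E\times^{\cB}\ell\subset h^*E(\gfr)$ be the highest root line bundle on
$\cM_\Ifr$. The relative tangent bundle of $\pi$ is associated with the
$\Ifr$-module \eqref{tangentline}, so it is $\cL\otimes\cT_X$. Dually,
\begin{equation}\label{omega}
\omega_\pi\simeq\cL^{-1}\otimes\omega_X .
\end{equation}

\subsection{Uniformization}\label{unif}
For $x\in X(k)$, let $\Gr_x$ be the affine Grassmannian, which classifies torsors
trivialised on $X-x$. We recall three standard facts.
\begin{enumerate}
\item[(a)] $\Gr_x$ is an increasing union of Schubert varieties $Z$, which are
projective and normal (\cite{Fa}, \cite[Theorems 0.2, 0.3]{PR}). Each is the
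birational image of an iterated $\PP^1$-bundle, so $\HH^0(Z,\cO)=k$ and
$\HH^1(Z,\cO)=0$.
\item[(b)] $\cM$ has a smooth atlas $W\to\cM$ which factors through $\Gr_x$
(\cite{DS}, \cite[Theorem 1, Proposition 4, Lemma 6]{He1}).
\item[(c)] A quasi-split simply connected semisimple group over an infinite field
has a perfect group of rational points \cite{St,Ti}. This applies to $\cG(k(X))$.
\end{enumerate}
The next lemma is familiar from the computation of the Picard group of $\cM$
\cite{Fa,He1}. We include a proof valid for all $\cG$.

\begin{lem}\label{structure}
We have $\HH^0(\cM,\cO)=k$ and $\HH^1(\cM,\cO)=0$.
\end{lem}

\begin{proof}
The first claim follows from (a) and (b). For the second, let $\tau\to\cM$ be a
$\mathbb G_a$-torsor, and choose a point $\tau_0$ over the trivial $\cG$-torsor.
For a finite set $S\subset X(k)$ containing $x$, the product
$\Gr_S=\prod_{y\in S}\Gr_y$ classifies torsors trivialised on $X-S$. By (a), the
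map $\Gr_S\to\cM$ has a unique lift $\sigma$ to $\tau$ sending the base point to
$\tau_0$. These lifts are compatible as $S$ grows.

An element $\gamma\in\cG(k(X))$ acts on $\Gr_S$, for large $S$, by changing the
trivialisation. The function $\sigma\circ\gamma-\sigma$ is a constant
$\chi(\gamma)$, and $\chi:\cG(k(X))\to k$ is a homomorphism. By (c), $\chi=0$.
Two trivialisations of a torsor differ by some $\gamma$, so the two pull-backs of
$\sigma|_W$ to $W\times_\cM W$ agree at every $k$-point. As $W\times_\cM W$ is
smooth, they are equal, and $\sigma$ descends to a section of $\tau$.
\end{proof}

\section{The Atiyah class}

The connections on the universal torsor $E^+$ in the direction of $X$ form a
torsor under $E(\gfr)\otimes\omega_X$. We denote its class by
\[
a\in\HH^1\big(X\times\cM,\,E(\gfr)\otimes\omega_X\big).
\]

\begin{lem}\label{atiyah}
The class $a$ is not zero.
\end{lem}

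\begin{proof}
Suppose that a global connection exists, and pull it back to $X\times\Gr_x$. Over
$X-x$ the family of torsors is constant, hence so is the connection, by
\S\ref{unif}(a). Trivialise $E_0$ over $k[[t]]$ and write this connection as
$d+\eta$, with $\eta\in\gfr((t))\,dt$. It is regular at $x$ for each member of
the family. For the points $1$ and $\theta^\vee(t)$ of $\Gr_x$, this says that
\[
\eta\qquad\text{and}\qquad
\Ad\big(\theta^\vee(t)\big)^{-1}\eta+H_\theta\,\frac{dt}t
\]
are both regular. That is impossible, since their components in $\Lie T$ differ
by $H_\theta\,dt/t$.
\end{proof}

\section{Cohomology of the tangent bundle}

\subsection{The computation on the whole stack}

\begin{thm}\label{key}
In the derived category of $X$ there is an isomorphism
\[
Rp_*\big(E(\gfr)\otimes\omega_X\big)\simeq Rp_*\cO_{X\times\cM}\,[-1].
\]
\end{thm}

\begin{proof}
Let $L=G\times^B\gfr_\theta\subset\gfr\otimes\cO_{G/B}$. Kempf's theorem
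\cite[II.4.5]{Ja} says that globally generated line bundles on $G/B$, such as
$\cO$ and $L^{-1}$, have no higher cohomology. By Weyl's formula
\cite[II.5.11]{Ja}, $h^0(L^{-1})=\dim\gfr$. The map
$\gfr^*\to\HH^0(G/B,L^{-1})$ is nonzero and $\gfr^*$ is simple, so this map is
bijective. Hence $Rh_*\cL^{-1}=E(\gfr)^*\simeq E(\gfr)$, and \eqref{omega} gives
\[
Rh_*\omega_\pi\simeq E(\gfr)\otimes\omega_X,\qquad Rh_*\cO=\cO .
\]
Since $\pi$ is a $\PP^1$-fibration,
\[
R\pi_*\omega_\pi\simeq\cO[-1]\simeq R\pi_*\cO\,[-1].
\]
Thus $\omega_\pi$ and $\cO[-1]$ have isomorphic direct images on $X$. Computing
these direct images through $h$ proves the theorem.
\end{proof}

\begin{cor}\label{cup}
Let $V$ be a vector bundle on $X$. The cup product with $a$,
\[
\HH^n(X,V)\longrightarrow
\HH^{n+1}\big(X\times\cM,\,E(\gfr)\otimes\omega_X\otimes V\big),
\]
is bijective for $n\le1$, and also for $n=2$ if $\HH^0(X,V)=0$.
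\end{cor}

\begin{proof}
Theorem \ref{key} and the projection formula identify the target with
\[
\HH^n(X\times\cM,V)=\big(\HH^0(X,V)\otimes\HH^n(\cM,\cO)\big)\oplus
\big(\HH^1(X,V)\otimes\HH^{n-1}(\cM,\cO)\big).
\]
In the stated range this is $\HH^n(X,V)$, by Lemma \ref{structure}. In
particular $\HH^1(X\times\cM,E(\gfr)\otimes\omega_X)$ is a line, spanned by the
class $c$ corresponding to $1\in\HH^0(X,\cO_X)$. The identifications come from an
isomorphism in the derived category of $X$, so they commute with cup products by
classes on $X$. They are therefore given by the cup product with $c$. By Lemma
\ref{atiyah}, $a$ is a nonzero multiple of $c$.
\end{proof}

\subsection{Passage to the stable locus}
The \emph{degree} of a reduction of a torsor to a parabolic subgroup
$\cQ\supset\cB$ is the degree of the associated bundle with fibre $\Lie\cQ$. A
torsor is \emph{stable} if all its reductions to maximal proper parabolic
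subgroups have negative degree. We use the basic facts that stability is an open
condition and that a stable torsor has a finite automorphism group (see
\cite{He2} for arbitrary characteristic and non-constant groups). Let
$\cM^\circ\subset\cM$ be the open substack of torsors $F$ with
$\HH^0(X,F(\gfr))=0$.

\begin{lem}\label{aut}
We have $\cM^s\subset\cM^\circ$.
\end{lem}

\begin{proof}
We use the logarithm of Bardsley and Richardson \cite{BR}. Define
$\lambda:G\to\gfr$ by
\[
(\lambda(\gamma),v)=\tr\big((\rho(\gamma)-1)\,d\rho(v)\big)\qquad(v\in\gfr).
\]
It commutes with conjugation, $\lambda(1)=0$, and $d\lambda_1$ is the identity.
After averaging over $\Delta$ it is $G^+$-equivariant. For any torsor $F$ it then
identifies the formal neighbourhood of the unit section of $F^+\times^{G^+}G$
with that of the zero section of $F(\gfr)$. Taking sections over $X_R$, for Artin
local $k$-algebras $R$, we see that the completion of $\Aut(F)$ at $1$ is
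isomorphic to the completion of $\HH^0(X,F(\gfr))$ at $0$. So
$h^0(F(\gfr))=\dim\Aut(F)$, which is zero if $F$ is stable.
\end{proof}

On $\cM^\circ$, and so on $\cM^s$, the sheaf $\cT_\cM=R^1q_*E(\gfr)$ is locally
free, and it is the tangent bundle of this Deligne--Mumford stack. By base change
and Serre duality,
\begin{equation}\label{Rq}
Rq_*E(\gfr)=\cT_\cM[-1],\qquad
Rq_*\big(E(\gfr)\otimes\omega_X\big)\simeq\Omega_\cM\qquad\text{on }\cM^\circ .
\end{equation}

\begin{lem}\label{codim}
Let $g\ge4$, and $g\ge5$ if $G=\SL_2$. Then $\cM-\cM^s$ has codimension at least
$4$, and $\cM-\cM^\circ$ has codimension at least $5$.
\end{lem}

\begin{proof}
We start with the usual count (cf.\ \cite[Lemma 2.1]{BH}). Let $\cQ$ have fibre
$Q\subset G$. By Riemann--Roch, $\cM$ has dimension $(g-1)\dim G$, and the stack
of $\cQ$-torsors of degree $d$ has dimension $(g-1)\dim Q-d$. The latter maps
representably to $\cM$, so its image has codimension at least
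\[
(g-1)\dim(G/Q)+d .
\]
The images with $d\ge0$ cover $\cM-\cM^s$, which contains $\cM-\cM^\circ$. The
bound is at least $5$, unless $G=\SL_2$, $g=5$ and $d=0$, when it is $4$.

In that case $\cM$ classifies rank two bundles with a fixed determinant, since
the Brauer group of $X$ vanishes. The $\cQ$-torsors of degree $0$ are the
extensions $0\to N\to V\to N'\to0$ of line bundles of equal degree with this
determinant. Those which are non-split and have $N\not\simeq N'$ form a dense
open substack, because $h^1(N\otimes N'^{-1})\ge g-1>0$. Such a bundle $V$ is
simple, so it lies in $\cM^\circ$. The remaining extensions have image of
codimension at least $5$.
\end{proof}

We shall apply Hartogs' theorem in the following form. If a closed substack of
codimension at least $m$ is removed from a smooth stack, the cohomology of a
vector bundle is unchanged in degrees at most $m-2$. (The local cohomology
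sheaves vanish in degrees less than $m$.)

\subsection{The deformation theorem}

\begin{thm}\label{main1}
Let the characteristic of $k$ be very good for $G$, and let $\cG$ be $G\times X$
or any tame form of $G$. Suppose that $g\ge4$, and that $g\ge5$ if $G=\SL_2$.
Then the cup product with the Atiyah class gives canonical isomorphisms
\[
\kappa:\HH^i(X,\cT_X)\xrightarrow{\ \sim\ }\HH^i(\cM^s,\cT_\cM),\qquad i=0,1,2 .
\]
Thus $\HH^i(\cM^s,\cT_\cM)=0$ for $i=0,2$. In degree one, $\kappa$ is the
Kodaira--Spencer map, which sends a first order deformation of $X$ to the induced
deformation of $\cM^s$.
\end{thm}

\begin{proof}
For $i\le2$ we have
\begin{align*}
\HH^i(X,\cT_X)&\simeq\HH^{i+1}(X\times\cM,E(\gfr))
 &&\text{by Corollary \ref{cup}, as }\HH^0(X,\cT_X)=0,\\
&\simeq\HH^{i+1}(X\times\cM^\circ,E(\gfr))&&\text{by Hartogs with }m=5,\\
&\simeq\HH^i(\cM^\circ,\cT_\cM)&&\text{by \eqref{Rq}},\\
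&\simeq\HH^i(\cM^s,\cT_\cM)&&\text{by Hartogs with }m=4 .
\end{align*}

The last assertion is the standard description of the Kodaira--Spencer map by the
Atiyah class (cf.\ \cite[\S4.2]{BBMP}); here is the verification. Cover $X$ by
two affine open sets with intersection $U$. Given a vector field $\xi$ on $U$,
let $X_\xi$ be the curve over $k[\epsilon]$ glued by $1+\epsilon\xi$. Extend
$E_0$, and with it $\cG$, to $X_\xi$, taking the trivial extension in the
constant case. The stable torsors on $X_\xi$ form a smooth deformation
$\cM^s_\xi$ of $\cM^s$.

Take an \'etale cover of $\cM^s$ by affine schemes $S_j$. Over the affine scheme
$U\times S_j$ there is a connection along $X$, which lifts $\xi$ to an invariant
vector field $\xi_j$ on $E^+$. Gluing by $1+\epsilon\xi_j$ extends the universal
torsor to $X_\xi\times S_j$, and so trivialises $\cM^s_\xi$ over $S_j$. Two of
these trivialisations differ by the image of $\xi_j-\xi_l$ under
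\[
q_*\big(E(\gfr)|_{U\times\cM^s}\big)\longrightarrow R^1q_*E(\gfr).
\]
Now $(\xi_j-\xi_l)$ is a \v Cech cocycle for the contraction of $a$ with $\xi$ on
$U\times\cM^s$. On $\HH^1$ the displayed map induces the Mayer--Vietoris
boundary, which takes this contraction to $[\xi]\cup a$. So the class of
$\cM^s_\xi$ is $\kappa[\xi]$, up to a universal sign which we absorb in the
definition of $a$.
\end{proof}

\begin{cor}
Under the same hypotheses on $k$ and $g$, the tangent bundle of the stack of
stable torsors under a hyperspecial parahoric group scheme has $h^0=h^2=0$ and
$h^1=3g-3$. This holds in particular for stable vector bundles of rank $n$ with
any fixed determinant. If the degree is prime to $n$, it also holds for their
smooth projective moduli space, as in \cite{NR}.
\end{cor}

\begin{proof}
A generically split parahoric group scheme which is hyperspecial at every point
is an inner form of $G$, so it is a tame form with $\Delta=1$. For vector bundles
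take $\cG=\SL(V_0)$, where $V_0$ has the given rank and determinant. Then $\cM^s$
is a $\mu_n$-gerbe over the moduli space of stable bundles. As $n$ is invertible
in $k$, the two tangent bundles have the same cohomology.
\end{proof}

\section{Cohomology of the cotangent bundle}

\begin{thm}\label{main2}
Under the hypotheses of Theorem \ref{main1},
\[
\HH^j(\cM^s,\Omega_\cM)\simeq\HH^{j-1}(X,\cO_X),\qquad j=0,1,2 .
\]
\end{thm}

\begin{proof}
Apply in turn \eqref{Rq}, Hartogs with $m=4$, and Corollary \ref{cup} with
$V=\cO_X$:
\begin{align*}
\HH^j(\cM^s,\Omega_\cM)&\simeq\HH^j\big(X\times\cM^s,E(\gfr)\otimes\omega_X\big)\\
&\simeq\HH^j\big(X\times\cM,E(\gfr)\otimes\omega_X\big)
\simeq\HH^{j-1}(X,\cO_X).\qedhere
\end{align*}
\end{proof}

\section{Tamely ramified group schemes}

Let $\phi:Y\to X$ be a Galois cover whose group $\Gamma$ acts on the group scheme
$G_Y$, and put $\cH=\phi_*^\Gamma(G_Y)$, as in \cite[\S8.3]{BP}. We take tameness
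to mean that $|\Gamma|$ is invertible in $k$. Stability of $\cH$-torsors is
defined equivariantly on $Y$, following \cite{BS}.

\subsection{Reductive fibres}
Suppose that all fibres of $\cH$ are reductive. Then $\cH$ is a form of $G$ whose
outer monodromy group is a quotient of $\Gamma$, so it is a tame form. We have
$\phi^*\cH=G_Y$, and the invariant parabolic reductions on $Y$ are the pull-backs
of those on $X$, so the two notions of stability agree. Theorems \ref{main1} and
\ref{main2} therefore hold for $\cH$.

\subsection{An example with non-reductive fibres}
Moduli of parabolic bundles vary with the pointed curve (cf.\ \cite[\S5.2]{BMW}),
so a non-reductive fibre should contribute a further deformation. We confirm this
in an example where both formulas \eqref{goal} fail.

Let $G=\SL_2$ and $g\ge5$. Choose an integer $n\ge3$ invertible in $k$ and
distinct points $x_1,x_2$, and put $D=x_1+x_2$. The Jacobian is divisible, so
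there are a function $f$ and a divisor $C$ with $\dv f=x_1-x_2+nC$. Let $Y$ be
the smooth model of $z^n=f$. Let $\zeta\in\Gamma=\mu_n$ act by $z\mapsto\zeta z$
on $Y$ and by conjugation by $\mathrm{diag}(\zeta,1)$ on $G$. The local sections
of $\cH$ are the matrices
\[
\begin{pmatrix}\alpha&\beta z\\ \gamma z^{-1}&\delta\end{pmatrix}
\text{ of determinant }1,\qquad
\alpha,\delta\in\cO_X,\quad\beta\in\cO_X(C-x_2),\quad\gamma\in\cO_X(-C-x_1).
\]
These are the sections of $\cG=\SL(\cO_X(C)\oplus\cO_X)$ which preserve a given
line at each of $x_1$ and $x_2$. Hence the stack $\cM_\cH$ of $\cH$-torsors is a
$\PP^1\times\PP^1$-bundle $\psi:\cM_\cH\to\cM$.

Stability on $\cM_\cH$ is parabolic stability, with weights differing by $1/n$ at
each point. Since $2/n<1$, we have $\psi^{-1}(\cM^s)\subset\cM^s_\cH$. Let
$E(\hfr)$ be the universal adjoint bundle for $\cH$, and let $\cT_1,\cT_2$ be the
tangent bundles along the two factors of $\psi$. Viewing $\cT_j$ as a sheaf on
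$\{x_j\}\times\cM_\cH$, we have an exact sequence
\[
0\to E(\hfr)\to(1\times\psi)^*E(\gfr)\to\cT_1\oplus\cT_2\to0 .
\]
It shows that $\psi^{-1}(\cM^\circ)\subset\cM^\circ_\cH$. Also
$\cM^s_\cH\subset\cM^\circ_\cH$, because stable parabolic bundles are simple. So
Lemmas \ref{aut} and \ref{codim} hold for $\cM_\cH$.

The characteristic is not $2$, so
$\mathfrak{sl}_2\simeq R\Gamma(\PP^1,\cT_{\PP^1})$, and the sequence gives
$R(1\times\psi)_*E(\hfr)=E(\gfr)(-D)$. The chain of isomorphisms in the proof of
Theorem \ref{main1}, with $V=\cT_X(-D)$ in Corollary \ref{cup}, now yields
\[
\HH^i(\cM^s_\cH,\cT_{\cM_\cH})\simeq\HH^i\big(X,\cT_X(-D)\big),\qquad i=0,1,2 .
\]
For $i=1$ the dimension is $3g-1$, and not $3g-3$. Moreover, the first Chern
classes of $\cT_1$ and $\cT_2$ in $\HH^1(\cM^s_\cH,\Omega_{\cM_\cH})$ are
linearly independent, as one sees on a fibre of $\psi$ over a stable bundle. So
this group is not isomorphic to $\HH^0(X,\cO_X)$.

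\end{document}
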